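\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Orth}{\mathrm{O}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{Configurations and distance graphs over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T24, 05D10, 11B30, 52C25}

\begin{document}

\begin{abstract}
Fix $d \geq 3$ and any $n$. We show that a subset of $\F_q^d$ of density $\alpha \geq Cq^{-\gamma}$ contains a congruent copy of every $n$-point configuration that avoids a list of $O(\alpha^{-C})$ linear equations. Behind this is a necessary and sufficient condition, with polynomial bounds, for an isometry-invariant family of configurations to appear with the expected frequency. As applications, we locate all simplices, of any rank and dimension, and we embed distance graphs under a flexibility hypothesis in place of a bound on their degrees.
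\end{abstract}

\maketitle

\section{Introduction}

Which finite configurations have a congruent copy inside a given large set? For sets of positive upper density in $\R^d$, and at all large scales, pairs of points were treated by Furstenberg, Katznelson and Weiss~\cite{fkw} and $k$-simplices with $k < d$ by Bourgain~\cite{bourgain}. Over a finite field $\F_q$ of odd characteristic $p$, with length $|v|^2 = v \cdot v$, the corresponding results begin with Iosevich and Rudnev~\cite{ir}, Hart and Iosevich~\cite{hi}, and Vinh~\cite{vinh}. Parshall~\cite{parshall} counted the copies of any $k$-simplex whose Gram matrix has rank $r$ when $d > 2k - r$. He observed that $d \geq 2k - r$ always holds and raised the problem of the boundary case, which includes every $d$-simplex.

In these theorems the dimension must grow with the configuration. The same is true of the results on spherical configurations of Lyall, Magyar and Parshall~\cite{lmp} and of Sun~\cite{sun}. Another line of work finds a positive proportion of all congruence classes, for simplices \cite{chisu, bhipr, psx} and for larger configurations \cite{mcdonald}, but does not describe the classes that are missing. Our main result describes them, for any number of points in any fixed dimension $d \geq 3$: they are confined to a small number of linear subspaces.

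By a \emph{configuration} we mean a tuple $X = (v_1, \ldots, v_n)$ of distinct points of $\F_q^d$. Its \emph{congruent copies} are the tuples $(x + gv_1, \ldots, x + gv_n)$ with $x \in \F_q^d$ and $g \in H = \Orth_d(\F_q)$, and we count them with
\begin{equation}\label{count}
	\Lambda_X(f_1, \ldots, f_n) := \E_{x \in \F_q^d}\, \E_{g \in H} \prod_{i = 1}^n f_i(x + gv_i).
\end{equation}
Thus $\Lambda_X(A) := \Lambda_X(1_A, \ldots, 1_A)$ is the proportion of the copies of $X$ that lie in $A$. A \emph{relation} is a nonzero vector $c \in \F_q^n$ with $\sum_i c_i = 0$, and a tuple $(v_1, \ldots, v_n)$ \emph{satisfies} $c$ if $\sum_i c_iv_i = 0$. Throughout the introduction $q$ is odd, $d \geq 3$ and $n \geq 2$. The letters $C$ and $\gamma$ denote positive constants depending only on $d$ and $n$, which may change between statements. Implied constants have the same dependence.

\begin{thm}\label{mainResult}
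	Let $A \subseteq \F_q^d$ with $|A| = \alpha q^d$, and let $Cq^{-\gamma} \leq \varepsilon \leq 1$. There is a list of at most $C\varepsilon^{-C}$ relations such that
	\[
		|\Lambda_X(A) - \alpha^n| \leq \varepsilon
	\]
	for every $n$-point configuration $X$ satisfying none of them.
\end{thm}

Taking $\varepsilon = \alpha^n/2$, we see that once $\alpha \geq Cq^{-\gamma}$, the proportion of configurations with no copy in $A$ is $O(\alpha^{-C}q^{-d})$. For instance, given a tetrahedron $T$ and a set $A \subseteq \F_q^3$ of density $1/100$, there are only boundedly many points $y$ for which $A$ has no copy of $T \cup \{y\}$. A simplex satisfies no relation at all, so we also settle Parshall's boundary case in dimensions three and higher.

\begin{cor}\label{simplices}
	If $A \subseteq \F_q^d$ with $|A| = \alpha q^d$, then $\Lambda_X(A) = \alpha^{k + 1} + O(q^{-\gamma})$ for every $k$-simplex $X$, of any rank, with $1 \leq k \leq d$.
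\end{cor}

Theorem~\ref{mainResult} comes from a criterion for arbitrary isometry-invariant families. For a probability measure $\mu$ on $n$-point configurations, put $\Lambda_\mu := \E_{X \sim \mu} \Lambda_X$ and
\begin{align*}
	\delta(\mu) &:= \max_c \mu\{X : X \text{ satisfies the relation } c\},\\
	\operatorname{disc}(\mu) &:= \max_{|f_1|, \ldots, |f_n| \leq 1} \Big|\Lambda_\mu(f_1, \ldots, f_n) - \prod_{i = 1}^n \E f_i\Big|.
\end{align*}

\begin{thm}\label{criterion}
	For every such measure $\mu$,
	\[
		\delta(\mu) - Cq^{-1/2} \leq \operatorname{disc}(\mu) \leq C\big(\delta(\mu) + q^{-1}\big)^\gamma.
	\]
\end{thm}

No algebraic structure is required of $\mu$. For families that are algebraic, the criterion takes the following form.

\begin{thm}\label{varieties}
	Let $Y \subseteq (\mathbf{A}^d)^n$ be a geometrically irreducible closed subvariety defined over $\F_q$, of degree at most $D$, with $Y(\F_q)$ invariant under translations and under $\SO_d(\F_q)$. If no relation holds identically on $Y$, then for every $A \subseteq \F_q^d$ with $|A| = \alpha q^d$,
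	\[
		|Y(\F_q) \cap A^n| = \big(\alpha^n + O_D(q^{-\gamma})\big) q^{\dim Y}.
	\]
\end{thm}

The leading examples are distance graphs, where lengths are prescribed only along the edges of a graph $G$ on $\{1, \ldots, n\}$. Iosevich and Parshall~\cite{ip} embed graphs of maximum degree $t$ when $d \geq 2t$. In $\R^d$, Lyall and Magyar~\cite{lm} embed $t$-degenerate graphs in suitably general position when $d > t$. We replace these conditions by one from rigidity theory, a subject brought to bear on Falconer-type problems in~\cite{cimp}. The \emph{rigidity matrix} of $G$ at $X$ is the linear map
\[
	(y_1, \ldots, y_n) \longmapsto \big((v_i - v_j) \cdot (y_i - y_j)\big)_{ij \in G},
\]
and its kernel consists of the \emph{infinitesimal flexes}. The graph is \emph{independent in $\R^e$} if this map is surjective for some $X \in (\R^e)^n$. We call a configuration in $\F_q^d$ \emph{free} for $G$ if the map is surjective and no relation is satisfied by all the infinitesimal flexes.

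\begin{cor}\label{graphs}
	Let $G$ be a graph with $n$ vertices and $m$ edges.
	\begin{enumerate}
		\item If $X$ is free for $G$, then every $A \subseteq \F_q^d$ of density $\alpha \geq Cq^{-\gamma}$ contains at least $\frac12 |A|^n q^{-m}$ configurations with the same lengths as $X$ along the edges of $G$.
		\item If $G$ is independent in $\R^{d - 1}$ and $p \geq C$, then all but a proportion $O(q^{-1})$ of the configurations in $\F_q^d$ are free for $G$.
	\end{enumerate}
\end{cor}

The exceptional configurations in (2) do not depend on $A$. By the theorems of Laman~\cite{laman} and Gluck~\cite{gluck}, part (2) applies to every Laman graph in $\F_q^3$ and to every planar graph in $\F_q^4$. For the graph of the icosahedron, the degree and degeneracy conditions above ask for $d \geq 10$ and $d \geq 6$.

Several features of these results are best possible. Suppose $X$ satisfies $c$ and $b := \sum_i c_i|v_i|^2 \neq 0$, noting that all copies of $X$ share the same $b$. Let $\chi$ be the canonical additive character of $\F_q$. Following~\cite{egmrss}, choose $\theta$ with $|\chi(\theta b) - 1| \geq 1$ and color each point $x$ by the values $\chi(\theta c_i|x|^2)$, recorded to within $1/2n$. This uses $O(1)$ colors, and since $\sum_i c_i = 0$ no copy of $X$ is monochromatic. So exceptional relations really occur. The generic realizations in $\F_q^3$ of the planar graph $K_5$ minus an edge form two congruence classes of this kind. Refining the two colorings shows that dimension four is needed for planar graphs.

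The list in Theorem~\ref{mainResult} must also be allowed polynomial length. Take $q = p$ and $A = \{x : |x|^2 \in [0, \beta p]\}$, whose density is comparable to $\beta$ for $p^{-1/2} \leq \beta \leq 1/10$. For each integer $2 \leq j \leq 1/4\beta$, choose $v$ with $(j^2 - j)|v|^2 = (p - 1)/2$. Up to scaling, the triple $(0, v, jv)$ satisfies only the relation $(j - 1, -j, 1)$, and it has $b = (p - 1)/2$. A copy in $A$ would force $b \in [-p/4, p/4]$, so each $j$ needs its own entry on the list.

Finally, Theorems~\ref{mainResult} and~\ref{criterion} are false for $d = 2$. If $J$ is the quarter turn, half of the copies of the triangle $(0, e_1, Je_1)$ obey $x_3 - x_1 = J(x_2 - x_1)$, and characters detect this equation. We therefore say nothing about triangles in the plane. Our exponent $\gamma$ is also very small, and the results of \cite{parshall, ip} give much better exponents where they apply.

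The proof rests on the presence of isotropic vectors, which were the source of difficulty in~\cite{parshall}. For $d \geq 3$ they give isometries that depend polynomially on a parameter, so that each congruence class is swept out by polynomial progressions, however many points it has. Unipotent elements were used in a similar way for single recurrence in $\mathbf{Z}^d$ by Bulinski and Fish~\cite{bf}. We can then call on three tools from the study of such progressions: Bergelson's PET induction~\cite{bergelson}, concatenation of box norms~\cite{tz, pp, kuca}, and the degree lowering method of Peluse~\cite{peluse} and Peluse and Prendiville~\cite{pp}. These give Theorem~\ref{criterion}, and duality converts it into Theorem~\ref{mainResult}.

Section 2 collects the facts we need about box norms and isolates the relevant property of the orthogonal group. Section 3 estimates the Fourier transform of $\Lambda_\mu$ and bounds $\Lambda_\mu$ by a Gowers norm. All of the results above are proved in Section 4.

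\section{Setup}

Write $V = \F_q^d$, and let $\langle w \rangle$ be the line spanned by a nonzero $w \in V$. Unless we say otherwise, $\E$ and $\Prob$ refer to uniform measure. For $\xi \in V$ we put $e_\xi(x) = \chi(\xi \cdot x)$ and $\widehat{f}(\xi) = \E_x f(x) e_{-\xi}(x)$. All functions on $V$ below are complex valued and bounded by $1$.

For nonnegative quantities $a, b = O(1)$, we write
\[
	a \preceq b \quad \text{if} \quad a \leq C(b + q^{-1})^\gamma
\]
with $C \geq 1 \geq \gamma > 0$ depending only on $d$ and $n$. Such bounds may be added or composed a bounded number of times, and by Jensen's inequality they may be averaged over any parameter. In proving them we may assume that $q$ is large.

Let $\Delta_h f(x) = f(x)\overline{f(x + h)}$, and for a tuple $h = (h_1, \ldots, h_s)$ let $\Delta_h = \Delta_{h_1} \cdots \Delta_{h_s}$. For a list of subspaces $\mathbf{W} = (W_1, \ldots, W_s)$ with $s \geq 1$, set
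\[
	B_{\mathbf{W}}(f) := \E_x \E_{h \in W_1 \times \cdots \times W_s} \Delta_h f(x) \in [0, 1].
\]
This is the $2^s$-th power of the box norm along $\mathbf{W}$. It does not depend on the order of the list, and
\begin{equation}\label{inductive}
	B_{\mathbf{W}, \mathbf{W}'}(f) = \E_{h \in W_1 \times \cdots \times W_s} B_{\mathbf{W}'}(\Delta_h f).
\end{equation}
When every $W_j = V$ we write $U_s(f)$, the $2^s$-th power of the Gowers norm. We recall that $U_s(f)^2 \leq U_{s + 1}(f)$ and
\begin{equation}\label{U2}
	U_2(f) = \sum_\xi |\widehat{f}(\xi)|^4 \leq \max_\xi |\widehat{f}(\xi)|^2.
\end{equation}

We use two standard consequences of Cauchy--Schwarz. Let $\mathcal{C}$ denote complex conjugation. For $h^0, h^1 \in V^s$ and $\omega \in \{0, 1\}^s$, put $h^\omega = (h_1^{\omega_1}, \ldots, h_s^{\omega_s})$ and $|\omega| = \sum_j \omega_j$. If $T, b_1, \ldots, b_s : V^s \to \C$, where $|b_j| \leq 1$ and $b_j$ does not depend on $h_j$, then
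\begin{equation}\label{box}
	\Big|\E_h T(h) \prod_{j = 1}^s b_j(h)\Big|^{2^s} \leq \E_{h^0, h^1} \prod_{\omega \in \{0, 1\}^s} \mathcal{C}^{|\omega|} T(h^\omega).
\end{equation}
The second is Kuca's concatenation lemma \cite[Lemmas 2.1 and 2.2]{kuca}. Suppose that for each $i$ in a finite set we have a subspace $W_i$ and a list $\mathbf{K}_i$ of $k \geq 0$ subspaces. Then
\begin{equation}\label{kuca}
	\big(\E_i B_{W_i, \mathbf{K}_i}(f)\big)^{2^{2k + 1}} \leq \E_{i, i'} B_{W_i + W_{i'}, \mathbf{K}_i, \mathbf{K}_{i'}}(f).
\end{equation}

The geometry enters only through the following property.

\begin{defn}
	Let $d \geq 2$. A subgroup $H \leq \mathrm{GL}_d(\F_q)$ is \emph{admissible} if there is a set $\mathcal{N}$ of nonzero matrices, generating $M_d(\F_q)$ as a unital algebra, such that each $N \in \mathcal{N}$ has $N^p = 0$ and
	\[
		\exp(tN) := \sum_{j < p} \frac{t^jN^j}{j!} \in H \quad \text{for all } t \in \F_q.
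	\]
\end{defn}

Note that $\exp(tN)$ has degree less than $\min(d, p)$ in $t$.

\begin{lem}\label{admissible}
	If $q$ is odd and $d \geq 3$, then $\SO_d(\F_q)$ and $\Orth_d(\F_q)$ are admissible.
\end{lem}

\begin{proof}
	As $d \geq 3$, there are nonzero $w$ with $|w|^2 = 0$. For each of them choose $w'$ with $|w'|^2 = 0$ and $w \cdot w' = 1$. The space $W = \Span(w, w')^\perp$ is nonzero and nondegenerate, so it contains some $e$ with $|e|^2 \neq 0$. The skew matrix $N_w = ew^T - we^T$ has
	\[
		N_w^2 = -|e|^2 ww^T, \qquad N_w^3 = 0.
	\]
	Hence $\exp(tN_w)^T \exp(tN_w) = \exp(-tN_w)\exp(tN_w) = I$, and being unipotent, $\exp(tN_w)$ lies in $\SO_d(\F_q)$.

	The algebra generated by all the $N_w$ contains $ww^T$ for every isotropic $w$. For $u \in W$, the vector $w_u = w' + u - \frac12|u|^2w$ is isotropic and $w \cdot w_u = 1$, so the algebra contains $(ww^T)(w_uw_u^T) = ww_u^T$. Since $w$ and the $w_u$ span $V$, it contains $wv^T$ for every $v \in V$. The same spanning set shows that the isotropic vectors span $V$, so the algebra is $M_d(\F_q)$.
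\end{proof}

From now on $H$ is any admissible group and $\Lambda_X$ is defined by~\eqref{count}. We prove Theorems~\ref{mainResult} and~\ref{criterion} in this generality. They therefore hold also for $\mathrm{SL}_d(\F_q)$ and $\mathrm{Sp}_d(\F_q)$, for all $q$, as one sees by using transvections.

\section{Measures Associated to the Configurations}

We first show that linear functions of a random $g \in H$ are equidistributed.

\begin{lem}\label{groupSums}
	For every nonzero $M \in M_d(\F_q)$,
	\[
		\Prob_g\big(\tr(gM) = 0\big) \leq d^3/q \qquad \text{and} \qquad \E_g \chi(\tr(gM)) = O(q^{-1/2}).
	\]
	In particular, $\Prob_g(u \cdot gv = 0) \leq d^3/q$ for all nonzero $u, v \in V$.
\end{lem}

\begin{proof}
	Starting from $S_0 = \F_q I$, put $S_j = S_{j - 1} + S_{j - 1}N_j$, choosing $N_j \in \mathcal{N}$ to increase the dimension for as long as this is possible. We stop after $\ell < d^2$ steps at a space containing $I$ and closed under right multiplication by $\mathcal{N}$, which must be $M_d(\F_q)$. So the ordered products $N_J = \prod_{j \in J} N_j$ with $J \subseteq \{1, \ldots, \ell\}$ span $M_d(\F_q)$.

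	Let $\phi(t) = \exp(t_1N_1) \cdots \exp(t_\ell N_\ell)$. For fixed $g$, the coefficient of $\prod_{j \in J} t_j$ in $\tr(g\phi(t)M)$ is $\tr(N_JMg)$, which is nonzero for some $J$. This polynomial has degree at most $d^3$, so by the Schwartz--Zippel lemma it vanishes at a proportion at most $d^3/q$ of the points $t \in \F_q^\ell$. Since $g\phi(t)$ is uniform in $H$ when $g$ is, the first bound follows. Taking $M = vu^T$ gives the final assertion.

	For the second bound, choose $N \in \mathcal{N}$ with $NM \neq 0$. If there were none, we would have $M_d(\F_q)M \subseteq \F_qM$, which is false for $d \geq 2$. Now
	\[
		\E_g \chi(\tr(gM)) = \E_g \E_{t \in \F_q} \chi\big(\tr(g\exp(tN)M)\big).
	\]
	The polynomial in $t$ has degree less than $\min(d, p)$. By the first bound, its linear coefficient $\tr(gNM)$ is nonzero for all but a proportion $d^3/q$ of the $g$. For those $g$, Weil's bound \cite[Theorem 5.38]{ln} shows that the inner average is at most $dq^{-1/2}$ in absolute value.
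\end{proof}

This identifies the large Fourier coefficients of $\Lambda_\mu$ with the popular relations.

\begin{lem}\label{transform}
	If $\xi_1, \ldots, \xi_n \in V$ are not all zero, then
	\[
		|\Lambda_\mu(e_{\xi_1}, \ldots, e_{\xi_n})| \leq \delta(\mu) + O(q^{-1/2}).
	\]
	For some such $\xi_1, \ldots, \xi_n$, the left side is at least $\delta(\mu) - O(q^{-1/2})$.
\end{lem}

\begin{proof}
	The average in $x$ vanishes unless $\sum_i \xi_i = 0$. In that case set $M_X = \sum_i v_i\xi_i^T$, so that $\sum_i \xi_i \cdot gv_i = \tr(gM_X)$. Lemma~\ref{groupSums} gives
	\[
		\Lambda_\mu(e_{\xi_1}, \ldots, e_{\xi_n}) = \mu\{X : M_X = 0\} + O(q^{-1/2}).
	\]
	Choose $u$ so that $c = (\xi_i \cdot u)_{i = 1}^n$ is nonzero. Then $c$ is a relation and $M_Xu = \sum_i c_iv_i$, so the main term is at most $\delta(\mu)$. Conversely, let $c$ attain the maximum defining $\delta(\mu)$ and take $\xi_i = c_i\xi$ with $\xi \neq 0$. Then $M_X = (\sum_i c_iv_i)\xi^T$, and the main term equals $\delta(\mu)$.
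\end{proof}

Our next aim is to control $\Lambda_X$ by a Gowers norm, uniformly in $X$. The following is a form of the PET induction of~\cite{bergelson}. We include the proof because we need bounds independent of the coefficients and of the characteristic.

\begin{lem}\label{pet}
	Let $P_1, \ldots, P_n \in V[t]$ have degree less than $\min(d, p)$ and pairwise nonconstant differences. There is a random list $w_1, \ldots, w_s$ of nonzero vectors, with $1 \leq s = O(1)$ and with distribution depending only on the $P_i$, such that for all $f_1, \ldots, f_n$,
	\[
		\Big|\E_x \E_{t \in \F_q} \prod_{i = 1}^n f_i(x + P_i(t))\Big| \preceq \E_w B_{\langle w_1 \rangle, \ldots, \langle w_s \rangle}(f_1).
	\]
\end{lem}

\begin{proof}
	We work with lists $P_1, \ldots, P_m$ of varying length $m \geq 2$, always with pairwise nonconstant differences and with $f_1$ attached to $P_1$. Subtracting one polynomial from every member does not change the average. Call the list \emph{normalized} if $P_m = 0$ and $P_1$ has maximal degree. Any list becomes normalized, after reordering, when we subtract a member $Q \neq P_1$ maximizing $\deg(P_1 - Q)$. The \emph{weight} of a normalized list is $(\kappa_{d - 1}, \ldots, \kappa_1)$, where $\kappa_e$ is the number of distinct leading coefficients among its members of degree $e$. We order weights lexicographically.

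	For a normalized list, Cauchy--Schwarz in $x$ bounds the squared absolute value of the average by
	\begin{equation}\label{vdc}
		\E_{h \in \F_q} \Big|\E_{x, t} \prod_{i < m} f_i(x + P_i(t))\overline{f_i(x + P_i(t + h))}\Big|.
	\end{equation}
	Suppose $\deg P_1 \geq 2$. For each linear $P_i$, combine its two factors into one function of $x + P_i(t)$. This leaves $f_1$ untouched. If $P_i$ has degree $e \geq 2$ and leading coefficient $a$, the coefficient of $t^{e - 1}$ in $P_i(t + h) - P_j(t)$ is $eha$ plus a vector independent of $h$. As $e < p$, it vanishes for at most one $h$. After discarding at most $m^2$ values of $h$, at a cost of $m^2/q$, the new list therefore has pairwise nonconstant differences.

	Among the members $Q \neq P_1$ of the new list having minimal degree $e$, choose one maximizing $\deg(P_1 - Q)$. It maximizes this degree over the whole list, since either $e < \deg P_1$ or all members have degree $e$. Subtracting $Q$ thus normalizes the list. It leaves $\kappa_{e'}$ unchanged for $e' > e$ and lowers $\kappa_e$ by one, so the weight decreases while the length at most doubles. Lists of a given length have finitely many possible weights. By induction on the weight, the number of steps until $\deg P_1 = 1$ is bounded in terms of the initial weight and length, and is therefore $O(1)$.

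	We are left with $P_i(t) = a_it + b_i$, where the $a_i$ are distinct. Here
	\[
		\Big|\E_{x, t} \prod_{i = 1}^m f_i(x + P_i(t))\Big|^{2^{m - 1}} \leq B_{\langle a_1 - a_2 \rangle, \ldots, \langle a_1 - a_m \rangle}(f_1).
	\]
	For $m = 2$ this is Cauchy--Schwarz. For larger $m$, subtract $P_m$ and apply~\eqref{vdc}, which replaces each $f_i$ with $i < m$ by $\Delta_{h(a_i - a_m)}f_i$, and conclude by induction and~\eqref{inductive}. None of our choices involved the functions, so the lemma follows.
\end{proof}

We have no need to keep track of the directions $w_j$, because the group moves any nonzero vector into general position.

\begin{lem}\label{concatenation}
	For each $1 \leq s = O(1)$ there is $r = O(1)$ such that, for all nonzero $w_1, \ldots, w_s \in V$ and all $f$,
	\[
		\E_g B_{\langle gw_1 \rangle, \ldots, \langle gw_s \rangle}(f) \preceq U_r(f).
	\]
\end{lem}

\begin{proof}
	We induct on $s$. Write $\mathbf{K}(g) = (\langle gw_1 \rangle, \ldots, \langle gw_{s - 1} \rangle)$, and let $L$ be the least power of two with $L \geq d$. Applying~\eqref{kuca} $\log_2 L$ times gives
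	\[
		\E_g B_{\langle gw_s \rangle, \mathbf{K}(g)}(f) \preceq \E_{g_1, \ldots, g_L} B_{W, \mathbf{K}(g_1), \ldots, \mathbf{K}(g_L)}(f),
	\]
	where $W = \Span(g_1w_s, \ldots, g_Lw_s)$. By Lemma~\ref{groupSums}, each $g_jw_s$ lies in a given proper subspace with probability $O(q^{-1})$. Hence $W = V$ with probability $1 - O(q^{-1})$, and we may replace $W$ by $V$ on the right. When $s = 1$ we are done, with $r = 1$.

	For $s \geq 2$, let $r'$ be the value provided for $s - 1$. For any list $\mathbf{W}$ not depending on $g$, the induction hypothesis and~\eqref{inductive} give
	\[
		\E_g B_{\mathbf{W}, \mathbf{K}(g)}(f) = \E_h \E_g B_{\mathbf{K}(g)}(\Delta_h f) \preceq \E_h U_{r'}(\Delta_h f) = B_{\mathbf{W}, V, \ldots, V}(f).
	\]
	Here $h$ runs over the product of the spaces in $\mathbf{W}$, and $V$ is repeated $r'$ times. Replacing $\mathbf{K}(g_1), \ldots, \mathbf{K}(g_L)$ one after another in this way proves the lemma with $r = 1 + Lr'$.
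\end{proof}

\begin{lem}\label{control}
	There is $2 \leq r = O(1)$ such that, for every probability measure $\mu$ on configurations and every $1 \leq i \leq n$,
	\[
		|\Lambda_\mu(f_1, \ldots, f_n)| \preceq U_r(f_i).
	\]
\end{lem}

\begin{proof}
	It suffices to treat $i = 1$ and a single configuration $X$. Fix $N \in \mathcal{N}$, and for $g' \in H$ put $P_j(t) = \exp(tN)g'v_j$. Since $g\exp(tN)g'$ is uniform in $H$ when $g$ is, the substitution $x \mapsto gx$ gives
	\[
		\Lambda_X(f_1, \ldots, f_n) = \E_{g'} \E_g \E_{x, t} \prod_{j = 1}^n (f_j \circ g)(x + P_j(t)).
	\]
	The linear coefficient of $P_j - P_k$ is $Ng'(v_j - v_k)$. The points of $X$ are distinct, so Lemma~\ref{groupSums}, with $u$ a nonzero row of $N$, shows that these coefficients are nonzero for all $j \neq k$ with probability $1 - O(q^{-1})$. For each such $g'$, Lemma~\ref{pet} yields
	\[
		\E_g \Big|\E_{x, t} \prod_{j = 1}^n (f_j \circ g)(x + P_j(t))\Big| \preceq \E_w \E_g B_{\langle gw_1 \rangle, \ldots, \langle gw_s \rangle}(f_1),
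	\]
	where we use that the distribution of $w$ is independent of $g$. Lemma~\ref{concatenation} completes the proof, since monotonicity of the Gowers norms lets us take a common $r$ for all $s$.
\end{proof}

\section{Counting Configurations}

We now lower the degree in Lemma~\ref{control} until Lemma~\ref{transform} applies. The argument is that of \cite{peluse, pp}. We organize it as in the work of Frantzikinakis~\cite{frantzikinakis}, who showed in the ergodic setting that norm control and equidistribution are the only inputs needed.

\begin{proof}[Proof of Theorem~\ref{criterion}]
	The lower bound is contained in Lemma~\ref{transform}. For the upper bound, write $\Lambda = \Lambda_\mu$ and $\delta = \delta(\mu)$. We prove by induction on $1 \leq m \leq n$ that
	\begin{equation}\label{claim}
		\Big|\Lambda(f_1, \ldots, f_n) - \prod_{i = 1}^n \E f_i\Big| \preceq \delta
	\end{equation}
	whenever all but at most $m$ of the $f_i$ are constant multiples of characters. By relabeling and linearity, we may assume that $f_i = e_{\xi_i}$ for $i > m$.

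	If $m = 1$, Fourier inversion gives
	\[
		\Lambda(f_1, \ldots, f_n) = \widehat{f_1}(\xi_1)\Lambda(e_{\xi_1}, \ldots, e_{\xi_n}), \qquad \xi_1 := -\xi_2 - \cdots - \xi_n.
	\]
	When every $\xi_i$ vanishes, the left side of~\eqref{claim} is zero. Otherwise the product of the means is zero and we apply Lemma~\ref{transform}.

	Let $m \geq 2$ and assume the claim for $m - 1$. The contribution of the constant $\E f_2$ is covered by the induction hypothesis. Replacing $f_2$ by $(f_2 - \E f_2)/2$, we may thus assume $\E f_2 = 0$. Let $y = (X, g)$, with $X \sim \mu$ and $g$ uniform in $H$, and define
	\[
		F_y(x) := \prod_{i = 2}^n f_i(x + g(v_i - v_1)), \qquad F := \E_y F_y,
	\]
	so that $\Lambda(f, f_2, \ldots, f_n) = \E_x f(x)F(x)$ for every $f$. By Cauchy--Schwarz and Lemma~\ref{control},
	\[
		|\Lambda(f_1, \ldots, f_n)|^2 \leq \E|F|^2 = \Lambda(\overline{F}, f_2, \ldots, f_n) \preceq U_r(F).
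	\]
	The induction hypothesis applies to $\widehat{F}(\xi) = \Lambda(e_{-\xi}, f_2, \ldots, f_n)$. As $\E f_2 = 0$, it gives $U_2(F) \preceq \delta$ by~\eqref{U2}. It therefore suffices to prove
	\begin{equation}\label{lowering}
		U_{s + 2}(F) \preceq U_{s + 1}(F) + \delta \qquad (1 \leq s \leq r - 2).
	\end{equation}

	For $h \in V^s$, let $\varphi(h)$ be a frequency maximizing $|\widehat{\Delta_hF}|$, and put $\rho(h) = \widehat{\Delta_hF}(\varphi(h))$. By~\eqref{inductive} and~\eqref{U2},
	\[
		U_{s + 2}(F) \leq \E_h|\rho(h)|^2 = \E_{x, h}\, \overline{\rho(h)}\, \chi(-\varphi(h) \cdot x) \prod_{\omega \in \{0, 1\}^s} \mathcal{C}^{|\omega|}F\Big(x + \sum_j \omega_jh_j\Big).
	\]
	Every factor of the product with $\omega \neq (1, \ldots, 1)$ is independent of some $h_j$. In the remaining factor write $F = \E_y F_y$. For fixed $x$ and $y$, apply~\eqref{box} with
	\[
		T(h) = \overline{\rho(h)}\, \chi(-\varphi(h) \cdot x)\, \mathcal{C}^sF_y(x + h_1 + \cdots + h_s).
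	\]
	Averaging over $x$ and $y$ by Jensen's inequality and using $|\rho| \leq 1$, we obtain
	\[
		U_{s + 2}(F)^{2^s} \leq \E_{h^0, h^1} |\rho(h^0)|\, \big|\Lambda(e_{-\psi}, f_2', \ldots, f_n')\big|,
	\]
	where
	\[
		\psi := \sum_\omega (-1)^{|\omega|}\varphi(h^\omega), \qquad f_i'(x) := \prod_\omega \mathcal{C}^{|\omega| + s}f_i(x + h_1^{\omega_1} + \cdots + h_s^{\omega_s}).
	\]
	For $i > m$ the function $f_i'$ is constant, so the induction hypothesis applies again. It shows that $|\Lambda(e_{-\psi}, f_2', \ldots, f_n')| \preceq \delta$ whenever $\psi \neq 0$. Consequently
	\begin{equation}\label{afterInterchange}
		U_{s + 2}(F) \preceq \delta + \E_{h^1}\E_{h^0} |\rho(h^0)|\, 1_{\psi = 0}.
	\end{equation}

	Fix $h^1$. When $\psi = 0$, the frequency $\varphi(h^0)$ equals
	\[
		\varphi^*(h^0) := -\sum_{\omega \neq 0} (-1)^{|\omega|}\varphi(h^\omega),
	\]
	in which each summand is independent of some coordinate of $h^0$. The square of the inner average in~\eqref{afterInterchange} is thus at most
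	\[
		\E_h\big|\widehat{\Delta_hF}(\varphi^*(h))\big|^2 = \E_{x, z \in V}\, \E_h\, \Delta_h\Delta_zF(x)\, \chi(\varphi^*(h) \cdot z).
	\]
	For fixed $x$ and $z$, the last factor is a product of functions each independent of some $h_j$. We may therefore apply~\eqref{box} with $T(h) = \mathcal{C}^s\Delta_zF(x + h_1 + \cdots + h_s)$. The $2^s$-th power of the last display is then at most $\E_z U_s(\Delta_zF) = U_{s + 1}(F)$. This proves~\eqref{lowering} and closes the induction. The case $m = n$ of~\eqref{claim} is the theorem.
\end{proof}

Since Theorem~\ref{criterion} holds for all measures, we can apply it to measures supported on the configurations that $A$ counts incorrectly. We will need the $\varepsilon$-net theorem of Haussler and Welzl~\cite{hw}: given a probability measure on a finite set, a family of subsets of VC-dimension at most $n$, and $0 < \tau \leq 1/2$, some set of $O_n(\tau^{-1}\log\tau^{-1})$ points meets every member of the family of measure at least $\tau$.

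\begin{proof}[Proof of Theorem~\ref{mainResult} and Corollary~\ref{simplices}]
	Let $C_0 \geq 1$ and $\gamma$ be constants for which Theorem~\ref{criterion} holds, and put $\tau = \frac12(\varepsilon/C_0)^{1/\gamma}$. The lower bound on $\varepsilon$ lets us assume $q^{-1} \leq \tau$. Let $\mathcal{B}$ be the set of configurations with $\Lambda_X(A) > \alpha^n + \varepsilon$, and suppose it is nonempty. Every probability measure $\mu$ on $\mathcal{B}$ has $\operatorname{disc}(\mu) > \varepsilon$, and hence $\delta(\mu) \geq \tau$. By the minimax theorem, there is a probability measure $\nu$ on relations such that
	\[
		\nu(R_X) \geq \tau \quad \text{for every } X \in \mathcal{B},
	\]
	where $R_X$ is the set of relations satisfied by $X$.

	Each $R_X \cup \{0\}$ is a subspace of $\F_q^n$. A set of relations shattered by the $R_X$ must then be linearly independent, so this family has VC-dimension at most $n$. Thus some list of $O(\tau^{-1}\log\tau^{-1})$ relations meets $R_X$ for every $X \in \mathcal{B}$. We treat the configurations with $\Lambda_X(A) < \alpha^n - \varepsilon$ in the same way and join the two lists. This proves the theorem. The corollary follows on taking $\varepsilon = Cq^{-\gamma}$, as $R_X$ is empty for a simplex.
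\end{proof}

\begin{proof}[Proof of Theorem~\ref{varieties}]
	Let $e = \dim Y$. We may assume $q$ is large in terms of $d$, $n$ and $D$. The Lang--Weil estimate~\cite{lw} gives $|Y(\F_q)| = q^e + O_D(q^{e - 1/2})$. For each relation $c$, some coordinate of $\sum_i c_iv_i$ is not identically zero on $Y$. It cuts out a subvariety of dimension less than $e$ and degree at most $D$, so $O_D(q^{e - 1})$ points of $Y(\F_q)$ satisfy $c$. In particular, only $O_D(q^{e - 1})$ of them have two equal entries.

	Let $\mu$ be the uniform measure on the remaining points, so that $\delta(\mu) = O_D(q^{-1})$. Take $H = \SO_d(\F_q)$, which is admissible by Lemma~\ref{admissible}. By invariance, $\Lambda_\mu(1_A, \ldots, 1_A) = \mu(A^n)$, and Theorem~\ref{criterion} shows that this equals $\alpha^n + O_D(q^{-\gamma})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graphs}]
	For (1), let $Z \subseteq (\mathbf{A}^d)^n$ be defined by the $m$ equations $|x_i - x_j|^2 = |v_i - v_j|^2$ with $ij \in G$. Their Jacobian at $X$ is twice the rigidity matrix, and so has rank $m$. Hence $X$ is a smooth point of $Z$ and lies on a unique geometrically irreducible component $Y$. This component has dimension $dn - m$, and its tangent space at $X$ is spanned by the infinitesimal flexes.

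	By uniqueness $Y$ is fixed by Frobenius, so it is defined over $\F_q$. Its degree is at most $2^m$ by B\'ezout's inequality. The algebraic group generated by translations and $\SO_d$ is connected and preserves $Z$, so it preserves $Y$. A relation holding identically on $Y$ would hold on its tangent space at $X$, contrary to freeness. Theorem~\ref{varieties} now gives $(\alpha^n + O(q^{-\gamma}))q^{dn - m}$ points of $Y$ in $A^n$. As we saw in its proof, $O(q^{dn - m - 1})$ of these have a repeated entry. Part (1) follows after adjusting $C$ and $\gamma$.

	For (2), choose a real tuple $X^*$ in the hyperplane $\R^{d - 1} \times \{0\}$ at which the rigidity matrix has rank $m$. Every tuple of vectors perpendicular to this hyperplane is an infinitesimal flex at $X^*$. So no nonzero $c \in \R^n$ has $\sum_i c_iy_i = 0$ for all flexes $y$.

	Regard the coordinates of $X$ as indeterminates, and let $D_1$ be an $m \times m$ minor of the rigidity matrix with $D_1(X^*) \neq 0$. Cramer's rule gives tuples $y^{(1)}, \ldots, y^{(dn - m)}$, with entries integer polynomials in $X$, which form a basis for the flexes over any field whenever $D_1(X) \neq 0$. The matrix whose $i$-th row is $(y_i^{(1)}, \ldots, y_i^{(dn - m)})$ has rank $n$ at $X^*$, so it has an $n \times n$ minor $D_2$ with $D_2(X^*) \neq 0$. Every configuration in $\F_q^d$ with $D_1D_2 \neq 0$ is free. There are finitely many graphs on $n$ vertices, so for $p \geq C$ the integer polynomial $D_1D_2$ remains nonzero modulo $p$. By the Schwartz--Zippel lemma, it vanishes on a proportion $O(q^{-1})$ of all configurations.
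\end{proof}

\end{document}
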